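\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ej}[lemma]{Example}

\def\ut#1{\hat{U}_{#1}}
\def\set#1{\{#1\}}
\def\K{\mathcal{K}}
\def\h{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title[The Morse theorem for h-regular posets]{A short proof of the Morse theorem for h-regular posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of E.G. Minian's theorem that the order complex of an \emph{h-regular} poset with an \emph{admissible} Morse matching has the homotopy type of a CW-complex with one $p$-cell for each critical point of height $p$. We cover the order complex by cones, one for each critical point and one for each matched pair. After an explicit sorting, each cone meets the union of the previous ones in a homotopy sphere or in a contractible complex. The same cover gives the homological version of the theorem.
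\end{abstract}

\maketitle

\section{Introduction}

A Morse function on a closed manifold prescribes an order in which to assemble the manifold. The homotopy type of the sublevel sets stays constant between critical levels, and each critical point of index $p$ contributes a $p$-cell \cite{mil}. R. Forman proved the analogous result for discrete Morse functions on cell complexes \cite{for}, and M. Chari expressed it in the language of acyclic matchings on face posets \cite{cha}.

In \cite[Theorem 2.12]{min} E.G. Minian extended this result to \emph{h-regular} posets, which need not be face posets and need not be graded. His theorem says that an \emph{admissible} Morse matching on such a poset $X$ gives a CW-complex, homotopy equivalent to the order complex $\K(X)$, whose $p$-cells correspond to the critical points of height $p$. The proof dismantles $X$ one point at a time. It finds the points to be removed by bounding the heights along directed paths, and it removes the matched points by examining their links. The same scheme is used in his later extension to arbitrary finite posets \cite{min2}. M. Kukie\l a proved a version for possibly infinite admissible posets, which are graded \cite{kuk}. Fern\'andez-Ternero, Mac\'ias-Virg\'os, Mosquera-Lois, Scoville and Vilches proved structural theorems for the level subposets of Morse functions \cite{fmmsv}; the passage from matchings to functions that they quote is also stated for graded posets.

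In this paper we prove Minian's theorem, in its full generality, by a more direct argument. We cover $X$ by the cones $U_t=\set{z\in X,\ z\leq t}$, where $t$ is a critical point or the upper end of a matched edge. We sort these cones by the height of $t$, and break ties by the number of points that can be reached from $t$ in the digraph of the matching. A single inequality then shows that each cone adds only its own critical point or its own matched pair, and the theorem follows by gluing. The bound on paths and the study of links are no longer needed. Besides the fact that spheres of different dimensions are not homotopy equivalent, the proof quotes only the gluing theorem and cellular approximation.

The ingredients have precedents. Our unions of cones are analogous to Forman's level subcomplexes \cite{for} and to Chari's generalized shellings \cite{cha}. Orderings which keep the matched pairs together appear in D. Kozlov's proof of Forman's theorem \cite[Chapter 11]{koz}, and graded posets are ordered by degree and length of paths in \cite[Lemma 3.12]{min} and in \cite{kuk}. M. Zaremsky derives Forman's theorem by coning off descending links \cite{zar}. The closest to our treatment of a matched pair is \cite{fmmsv}, where both points are added at once in an excision argument. Our contribution is the observation that one sorting, which works without a grading, reduces the whole theorem to a single gluing step.

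In Section \ref{homological} we use the same cover to obtain the homological version of the theorem without Morse functions or gradient flows. The last section contains two examples and an application to arbitrary posets.

All posets and complexes are finite, and homology has integer coefficients. We put $S^{-1}=\emptyset$ and $\tilde H_{-1}(\emptyset)=\Z$, so contractible and acyclic complexes are non-empty.

\section{Morse theory for h-regular posets}

We first recall the terminology of \cite{min}. For a point $x$ of a poset $X$, let
$$U_x=\set{z\in X,\ z\leq x}\quad\text{and}\quad \ut x=\set{z\in X,\ z<x}.$$
A \emph{down-set} is a union of sets $U_x$, possibly empty. The \emph{height} $h(x)$ is the largest $n$ for which there is a chain $x_0<\ldots<x_n=x$. Thus $x<y$ implies $h(x)+1\leq h(y)$. The notation $x\prec y$ means that $x<y$ with no point in between, and these pairs $(x,y)$ are the edges of the \emph{Hasse diagram} $\h(X)$.

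The simplices of the \emph{order complex} $\K(X)$ are the non-empty chains of $X$. The poset $X$ is a \emph{model} of a space $Y$ if $\K(X)\simeq Y$, and it is \emph{homotopically trivial} if it is a model of a point. For instance $U_x$ is homotopically trivial, because $\K(U_x)$ is a cone with apex $x$.

\begin{definition}
The poset $X$ is \emph{h-regular} if $\ut x$ is a model of $S^{h(x)-1}$ for all $x\in X$. An edge $(x,y)$ of $\h(X)$ is \emph{admissible} if $\ut y-\set{x}$ is homotopically trivial.\footnote{The letters $x$ and $y$ are interchanged in \cite[Definition 2.5]{min}. The condition given here is the one used in the proofs of that paper and in \cite{min2}.}
\end{definition}

\begin{definition}
A \emph{matching} is a set $M$ of pairwise disjoint edges of $\h(X)$. It is \emph{admissible} if all its edges are, and the points which lie on none of its edges are \emph{critical}. The digraph $\h_M(X)$ has, for each $x\prec y$, an arrow $x\to y$ if $(x,y)\in M$ and an arrow $y\to x$ otherwise. If it has no directed cycles, $M$ is a \emph{Morse matching}.
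\end{definition}

We use the gluing theorem \cite[7.5.7]{bro} in the following form. Consider a commutative diagram
$$\xymatrix@R=16pt{Z\ar[d] & Q\ar[l]\ar[d]\ar@{^{(}->}[r] & P\ar[d]\\ Z' & Q'\ar[l]\ar@{^{(}->}[r] & P'}$$
in which $(P,Q)$ and $(P',Q')$ are CW-pairs and the vertical maps are homotopy equivalences. Then the induced map $Z\cup_Q P\to Z'\cup_{Q'}P'$ is a homotopy equivalence. The next lemma is a standard consequence.

\begin{lemma}\label{glue}
Let $L\subseteq X$ be a down-set, let $t\in X$ and let $A=L\cap U_t$.
\begin{enumerate}
\item[(a)] If $A$ is homotopically trivial, then $\K(L)\hookrightarrow\K(L\cup U_t)$ is a homotopy equivalence.
\item[(b)] If $A$ is a model of $S^{p-1}$ and $L$ is a model of a CW-complex $Y$, then $L\cup U_t$ is a model of a CW-complex $Y\cup e^p$ obtained by attaching one $p$-cell to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain lies in any down-set which contains its maximum. Hence $\K(L\cup U_t)=\K(L)\cup_{\K(A)}\K(U_t)$. In case (a) the inclusion $\K(A)\hookrightarrow\K(U_t)$ is a homotopy equivalence, and the gluing theorem gives the result.

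In case (b) choose homotopy equivalences $s:S^{p-1}\to\K(A)$ and $g:\K(L)\to Y$, which we may take to be cellular. Since $\K(U_t)$ is contractible, $s$ extends to a map $D^p\to\K(U_t)$, necessarily a homotopy equivalence. By the gluing theorem,
$$\K(L\cup U_t)\simeq\K(L)\cup_s D^p\simeq Y\cup_{gs}D^p.$$
The last space is a CW-complex because $gs$ is cellular.
\end{proof}

The following equality is \cite[Lemma 2.8]{min}. Here it is just the case of Lemma \ref{glue}(b) in which $Y$ is a point (compare the suspension formula \cite[Lemma 2.10]{min}).

\begin{lemma}\label{height}
If $(x,y)$ is an admissible edge of an h-regular poset, then $h(y)=h(x)+1$.
\end{lemma}

\begin{proof}
Since $x\prec y$, the set $L=\ut y-\set{x}$ is a down-set. It is a model of a point, and $L\cap U_x=\ut x$ is a model of $S^{h(x)-1}$. By Lemma \ref{glue}(b), $L\cup U_x=\ut y$ is a model of $S^{h(x)}$. It is also a model of $S^{h(y)-1}$, so the two dimensions agree.
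\end{proof}

Now let $M$ be a Morse matching on $\h(X)$. Put $x^+=y$ if $(x,y)\in M$, and $z^+=z$ for every other point $z$. We call the points $z^+$ \emph{apexes}. They are the critical points and the upper ends of the edges of $M$. Let $r(z)$ be the number of points which can be reached from $z$ by a directed path in $\h_M(X)$. As there are no directed cycles, $r$ strictly decreases along every arrow. List the apexes as $t_1,\ldots,t_n$ in lexicographic order of the pairs $(h(t),r(t))$, breaking any remaining ties arbitrarily, and define
$$X_i=U_{t_1}\cup\ldots\cup U_{t_i}.$$
Then $X_0=\emptyset$, and $X_n=X$ because $z\leq z^+$ for all $z$.

\begin{lemma}\label{order}
Suppose that $h(y)=h(x)+1$ for all $(x,y)\in M$. Then
$$X_{i-1}\cap U_{t_i}=\begin{cases}
\ut{t_i} & \text{if $t_i$ is critical,}\\
\ut{t_i}-\set{x} & \text{if $(x,t_i)\in M$.}
\end{cases}$$
\end{lemma}

\begin{proof}
We have to show that $U_{t_i}-X_{i-1}=\set{z\in X,\ z^+=t_i}$. Equivalently, for each $z$, the first apex in the list which is $\geq z$ must be $z^+$. Let $t\neq z^+$ be an apex with $t\geq z$. Then $t\neq z$, since $t^+=t$. Therefore
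$$h(z^+)\leq h(z)+1\leq h(t).$$
If either inequality is strict, $z^+$ precedes $t$. If both are equalities, the first gives $(z,z^+)\in M$ and the second gives $z\prec t$. Then $t\to z\to z^+$ in $\h_M(X)$, so $r(z^+)<r(t)$ and again $z^+$ precedes $t$.
\end{proof}

\begin{thm}[Minian]\label{main}
For every admissible Morse matching $M$ on the Hasse diagram of an h-regular poset $X$, there is a CW-complex homotopy equivalent to $\K(X)$ whose $p$-cells are in bijection with the critical points of height $p$, for all $p$.
\end{thm}

\begin{proof}
By Lemma \ref{height}, the hypothesis of Lemma \ref{order} holds. Start with the empty complex and apply Lemma \ref{glue} to $X_i=X_{i-1}\cup U_{t_i}$ for $i=1,\ldots,n$. If $(x,t_i)\in M$, the intersection is $\ut{t_i}-\set{x}$, which is homotopically trivial, and the homotopy type does not change. If $t_i$ is critical, the intersection is $\ut{t_i}$, which is a model of $S^{h(t_i)-1}$, and one cell of dimension $h(t_i)$ is attached. Each critical point occurs exactly once in the list, and $X_n=X$.
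\end{proof}

\begin{remark}
This proof shares with the original one the gluing theorem and the equality of Lemma \ref{height}. The proof in \cite{min} has four further steps. It bounds the heights along directed paths of arbitrary length \cite[Lemma 2.9]{min}. It uses this bound to show that a source of $\h_M(X)$ of maximum height is either a maximal point or is matched with one. It removes a matched pair by two applications of a lemma on points with contractible link \cite[Lemma 2.11]{min}. Finally it checks that the hypotheses pass to the smaller poset. Here the first two steps are replaced by the inequality in Lemma \ref{order} and the third by one gluing. The fourth does not arise, since the poset and the matching are fixed throughout. The separate homological proof of Lemma \ref{height} is also unnecessary.
\end{remark}

\section{Homological Morse theory}\label{homological}

In this section we apply Lemma \ref{order} under homological hypotheses. The homology of a poset means that of its order complex. An edge $(x,y)$ is \emph{homologically admissible} if $\ut y-\set{x}$ is acyclic. For graded posets the next theorem is \cite[Corollary 3.15]{min}, which is deduced there from Forman's results on gradient flows. N. Cianci and M. Ottina extended it to the wider class of quasicellular posets \cite{co}, so we claim no novelty for the statement.

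\begin{thm}
Let $X$ be a poset in which each $\ut x$ has the homology of $S^{h(x)-1}$, and let $M$ be a Morse matching whose edges are homologically admissible. Then $H_*(X)$ is the homology of a chain complex which in degree $p$ is free abelian with one generator for each critical point of height $p$.
\end{thm}

\begin{proof}
For a down-set $L$ and a point $t$, excision and the contractibility of $\K(U_t)$ give
\begin{equation}\label{exc}
H_k(L\cup U_t,L)\cong H_k(U_t,L\cap U_t)\cong\tilde H_{k-1}(L\cap U_t).
\end{equation}
If $(x,y)\in M$, take $t=x$ and the acyclic down-set $L=\ut y-\set{x}$. We obtain $\tilde H_k(\ut y)\cong\tilde H_{k-1}(\ut x)$ for all $k$, so $h(y)=h(x)+1$. By Lemma \ref{order} and \eqref{exc}, the group $H_k(X_i,X_{i-1})$ is $\Z$ if $t_i$ is a critical point of height $k$, and is zero otherwise.

Let $W_p$ be the union of the $U_{t_i}$ with $h(t_i)\leq p$. The apexes are sorted by height, so $W_{p-1}=X_a$ and $W_p=X_b$, where $t_{a+1},\ldots,t_b$ are the apexes of height $p$. By induction on $i$, the exact sequences of the triples $(X_i,X_{i-1},X_a)$ with $a<i\leq b$ vanish outside degree $p$. In that degree they reduce to split exact sequences
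$$0\to H_p(X_{i-1},X_a)\to H_p(X_i,X_a)\to H_p(X_i,X_{i-1})\to 0.$$
Thus $H_*(W_p,W_{p-1})$ is concentrated in degree $p$, where it is free with one generator for each critical point of height $p$. For any finite filtration $\emptyset=W_{-1}\subseteq W_0\subseteq\ldots\subseteq W_m$ of a space with $H_k(W_p,W_{p-1})=0$ for $k\neq p$, the groups $H_p(W_p,W_{p-1})$ and the connecting maps form a chain complex with homology $H_*(W_m)$ \cite[V.1.3]{dol}. This is the required complex.
\end{proof}

\section{Examples and applications}

\subsection{Non-graded posets}

Our first example runs the proof on the non-graded model of $S^3$ given in \cite[Example 2.14]{min}.

\begin{ej}
Let $X$ be the h-regular poset with covering relations
$$a_1,a_2\prec b_1,b_2\prec c_1,c_2\prec d_1,d_2\qquad\text{and}\qquad a_2,a_3\prec b_3\prec d_1,d_2,$$
and let $M=\set{(a_2,b_3),(a_1,b_2),(b_1,c_2),(c_1,d_1)}$. The two ties in height among the apexes are decided by the paths $b_2\to a_2\to b_3$ and $d_2\to c_1\to d_1$. The list is therefore $a_3,b_3,b_2,c_2,d_1,d_2$, and the successive intersections are
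$$\emptyset,\qquad\set{a_3},\qquad\set{a_2},\qquad U_{b_2},\qquad U_{c_2}\cup U_{b_3},\qquad\ut{d_2}.$$
The first gives a $0$-cell, the next four are homotopically trivial, and the last is a model of $S^2$ and gives a $3$-cell.
\end{ej}

The second example shows that acyclicity alone does not provide a suitable order of the cones, so the hypothesis of Lemma \ref{order} cannot be omitted.

\begin{ej}
Consider the poset $X$ of Figure \ref{hexagon} with the matching $M=\set{(x,y),(a,e),(b,f)}$. The digraph $\h_M(X)$ consists of the path $x\to b\to f\to a\to e\to y$ and the arrow $x\to y$, so it has no directed cycles. The matching is admissible, since $\ut y-\set{x}$, $\ut e-\set{a}$ and $\ut f-\set{b}$ are non-empty chains. However $h(e)=h(a)+3$, and $X$ is not h-regular. The conclusion of Lemma \ref{order} would require $f$ before $y$, $y$ before $e$, and $e$ before $f$. The conclusion of Theorem \ref{main} fails as well, because $X$ is non-empty and has no critical points.

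\begin{figure}[h]
$$\xymatrix@C=16pt@R=12pt{
e\ar@{-}[d] & & \\
y & & \\
x\ar@{-->}[u]\ar@{-}[d] & & f\ar@{-}[d]\\
b\ar@{-->}[urr] & & a\ar@{-->}[uuull]
}$$
\caption{An admissible Morse matching (dashed) without critical points.\label{hexagon}}
\end{figure}
\end{ej}

\subsection{Other height functions}

In \cite{min2} Minian considers an arbitrary poset $X$, a strictly increasing function $f:X\to\R$, and an admissible Morse matching $M$ such that $f$ takes no value strictly between $f(x)$ and $f(y)$ when $(x,y)\in M$. Let $\rho(z)$ be the number of values of $f$ smaller than $f(z)$. Then $\rho$ is integer valued, strictly increasing, and grows by one along the edges of $M$. These are the only properties of $h$ used in the proof of Lemma \ref{order}, so that lemma holds with $\rho$ in place of $h$. Together with Lemma \ref{glue}(a), it shows that $\K(X_{i-1})\hookrightarrow\K(X_i)$ is a homotopy equivalence when $t_i$ is matched, and is the attachment of a cone over $\K(\ut{t_i})$ when $t_i$ is critical. We recover in this way the description of $\K(X)$ in \cite{min2} by cones over the descending links of the critical points.

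\end{document}
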